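# A Short Proof of the Characterization of Demand Graphs for (Fixed-Parameter) Shallow-Light Steiner Network

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Shallow-Light Steiner Network problem we must buy a cheapest subgraph in which each of $p$ given vertex pairs is at distance at most $L$. Babay, Dinitz and Zhang proved a dichotomy for unit lengths and parameter $p$. The problem is fixed-parameter tractable when the demands form a star or are bounded in number, and it is W[1]-hard for every other recursively enumerable class of demand graphs, even with unit costs. Their hardness proof extracts one of five induced patterns from the demand graph, treats each pattern, and then restores the remaining demands. We give a short, self-contained proof of the whole dichotomy, in which one reduction handles all demand graphs at once. With different costs, the same reduction raises their inapproximability factor from $5/4-\varepsilon$ to $3/2-\varepsilon$.

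## 1 Introduction

Steiner Tree and Steiner Forest ask for a cheapest subgraph connecting $p$ given pairs of vertices. Both are fixed-parameter tractable (FPT), that is, solvable in time $f(p)\cdot \mathrm{poly}(n)$ on $n$-vertex graphs [6]. In applications such as low-latency overlay routing [2], the connections must also be short. This leads to the following problem.

**Definition 1.1** (Shallow-Light Steiner Network, SLSN)**.** An instance consists of an undirected graph $G=(V,E)$ with positive edge costs $c$, a bound $L$, and $p$ pairs $\{s_i,t_i\}$ of distinct vertices, called *demands*. A set $S\subseteq E$ is *feasible* if for each $i$ it contains an $s_i$–$t_i$ path with at most $L$ edges. The goal is a feasible set of minimum cost.

Thus all edges in this paper have unit length. The demands are the edges of the *demand graph* $H$, whose vertices are their endpoints. In particular, a demand graph has no isolated vertices.

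For Directed Steiner Network, Feldmann and Marx [7] determined which classes of demand graphs give an FPT problem. Babay, Dinitz and Zhang [1] did the same for SLSN, and found that only stars and graphs of bounded size are easy. We reprove their theorem. The main idea is to make the intended solution in the reduction keep *every* two vertices of $H$ within distance $L$. Additional demands are then free, and the shape of $H$ hardly matters.

## 2 Our Results and Techniques

We use the notation of [1].

**Definition 2.1.** For a class $\mathcal C$ of demand graphs, $\mathrm{SLSN}_{\mathcal C}$ is the restriction of SLSN to instances whose demand graph belongs to $\mathcal C$ up to isomorphism. We write $\mathcal C_\lambda$ for the demand graphs with at most $\lambda$ edges, and $\mathcal C^*$ for the stars.

The next three theorems form the main result of [1]. The first two show that $\mathrm{SLSN}_{\mathcal C}$ is FPT whenever $\mathcal C\subseteq\mathcal C_\lambda\cup\mathcal C^*$ for some $\lambda$.

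**Theorem 2.2.** *SLSN with arbitrary costs can be solved in time $n^{O(p^2)}$. Hence $\mathrm{SLSN}_{\mathcal C_\lambda}$ is solvable in polynomial time for each fixed $\lambda$.*

As in [1], we cut an optimal solution into a few paths and guess them. Guessing the paths directly gives the exponent $O(p^2)$ in place of the $O(p^4)$ stated there.

**Theorem 2.3.** *$\mathrm{SLSN}_{\mathcal C^*}$ with arbitrary costs can be solved in time $3^p\cdot\mathrm{poly}(n)$.*

This case is folklore. We use the Dreyfus–Wagner recurrence [6] with a depth counter; see also Guo and Liao [9].

**Theorem 2.4.** *Let $\mathcal C$ be a recursively enumerable class of demand graphs that is contained in no $\mathcal C_\lambda\cup\mathcal C^*$. Then $\mathrm{SLSN}_{\mathcal C}$ is W[1]-hard for the parameter $p$, even when all costs are $1$.*

This is the substantial part of the dichotomy and the place where our proof is new. The only outside result it uses is the W[1]-hardness of Multi-Colored Clique.

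Beyond the dichotomy, [1] gives approximation schemes for general lengths, which we do not revisit. It also rules out FPT $(5/4-\varepsilon)$-approximation for the hard classes under the Gap Exponential Time Hypothesis (Gap-ETH, see [3]). Our construction improves this factor.

**Theorem 2.5.** *Assume randomized Gap-ETH. Let $\mathcal C$ be as in Theorem 2.4 and let $0<\varepsilon<1/2$. For no function $f$ can $\mathrm{SLSN}_{\mathcal C}$ be approximated within $3/2-\varepsilon$ in time $f(p)\cdot\mathrm{poly}(n)$, even when the costs are polynomially bounded integers.*

### 2.1 Relationship to [1]

The proof of Theorem 2.4 in [1] first shows that a non-star graph with at least $8k^{10}$ edges contains one of five induced patterns. Three of them are a star with an extra edge, and they share one construction. The fourth is a matching, for which that construction is modified. The fifth contains $K_{2,k(k-1)}$ and needs a second construction, adapted from [7], with its own analysis. A further reduction passes from the induced pattern to all of $H$.

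We keep two ideas from this earlier work. From [7] we take the scheme in which one part of the solution selects vertices of a clique, another selects its edges, and a tight budget forces the two parts to overlap. From [1] we take the use of a single demand to make many selections in series, with long paths ruling out shortcuts.

In [1], the single demand selects vertices, the star selects edges, and the leaves of the star lie far from the path of the single demand. We exchange the two roles and put the leaves *on* that path. This keeps them within distance $L$ of each other. All the remaining vertices of $H$ are attached to one hub. We therefore need only a subgraph of $H$ rather than an induced one, and a minimal edge cover supplies it. The five cases, the second construction and the final reduction all disappear.

We know of no other proof of Theorem 2.4. Recent W[1]-hardness results for distance preservers [11] and depth-bounded power networks [10] concern related problems and use grid-like constructions.

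## 3 Algorithms for Unit-Length Arbitrary-Cost SLSN

We may assume that $L$ is an integer less than $n$ and that $E$ itself is feasible.

### 3.1 Constant Number of Demands

For $u,v\in V$ and $1\le d\le L$, fix a cheapest $u$–$v$ path $Q(u,v,d)$ with at most $d$ edges, if there is one. The Bellman–Ford algorithm finds all these paths in polynomial time.

The next proof uses consistent tie-breaking among shortest paths, as in [5] and [1]. Grouping edges according to who uses them also appears in [10].

**Lemma 3.1.** *Some optimal solution is a union of at most $2p^2$ paths $Q(u,v,d)$.*

*Proof.* Let $S=\{e_1,\dots,e_q\}$ be optimal, and give $e_h$ the weight $1+2^{-h}$. Distinct subsets of $S$ have distinct weights, and the integer part of a weight is the number of edges. So lightest paths in $S$ are unique, and the lightest $s_i$–$t_i$ path $P_i$ has at most $L$ edges. If $u$ and $v$ lie on both $P_i$ and $P_j$, then both paths contain the lightest $u$–$v$ path. Hence the edges that $P_i$ shares with $P_j$ are consecutive on $P_i$.

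Label each edge $e$ by $\{i: e\in P_i\}$. A *piece* is a connected component of the subgraph formed by the edges with one given nonempty label. Pieces are edge-disjoint, and those whose label contains $i$ are the maximal subpaths of $P_i$ with constant label. Along $P_i$, each $j\ne i$ enters the label at most once and leaves it at most once. So $P_i$ consists of at most $2p-1$ pieces, and there are at most $2p^2$ pieces in all.

Replace each piece, say with ends $u,v$ and $d$ edges, by $Q(u,v,d)$. Each $P_i$ becomes a walk with at most $L$ edges, so the union of the new paths is feasible. Its cost is at most the total cost of the pieces, which is at most $c(S)$. ∎

**Proof of Theorem 2.2.** There are at most $n^3$ paths $Q(u,v,d)$. Try every union of at most $2p^2$ of them, and return the cheapest feasible one. ∎

### 3.2 Star Demand Graphs

**Proof of Theorem 2.3.** Let the star have center $s$ and leaf set $T$. For $v\in V$, nonempty $X\subseteq T$ and $0\le d\le L$, let $F(v,X,d)$ be the least cost of an edge set in which all of $X$ is within distance $d$ of $v$, or $\infty$ if there is none. We want $F(s,T,L)$. Clearly $F(v,\{v\},d)=0$. For $X\ne\{v\}$, we claim that $F(v,X,d)$ is the minimum of

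1. $c(vu)+F(u,X,d-1)$ over all edges $vu$, provided $d\ge1$, and
2. $F(v,Y,d)+F(v,X\setminus Y,d)$ over all $\varnothing\ne Y\subsetneq X$.

Taking unions of edge sets shows that each expression is at least $F(v,X,d)$. Conversely, an optimal edge set can be taken to be a breadth-first search tree rooted at $v$ with all its leaves in $X$. If $v\in X$, use (2) with $Y=\{v\}$. If $v\notin X$ and $v$ has a single child $u$, use (1). Otherwise use (2), with $Y$ the part of $X$ in the subtree of one child. In each case the expression is at most the cost of the tree.

Evaluating the recurrence in order of increasing $|X|+d$ takes time $3^p\cdot\mathrm{poly}(n)$, and backtracking gives an optimal solution. ∎

## 4 W[1]-Hardness for Unit-Length Unit-Cost SLSN

### 4.1 Preliminaries

An instance of Multi-Colored Clique (MCC) is a graph $G=(V,E)$ with a partition of $V$ into color classes $V_1,\dots,V_k$. The question is whether $G$ has a *multi-colored clique*, meaning a clique with one vertex in each class. We may assume that $k\ge3$ and that every two classes are joined by an edge, since the other instances are trivial.

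**Theorem 4.1** ([8])**.** *MCC is W[1]-hard for the parameter $k$.*

The following lemma is all we need to know about demand graphs.

**Lemma 4.2.** *Let $m\ge1$, and let $H$ be a demand graph that has at least $4m$ vertices and is not a star. In polynomial time we can partition $V(H)$ into sets $\{a,b\}$, $T$ and $R$ such that $ab$ is an edge of $H$, $|T|=m$, and every vertex of $T$ has a neighbor in $R$.*

*Proof.* Take an inclusion-minimal set of edges covering $V(H)$. Each of its edges has an end that no other edge covers, so it is a spanning forest of stars. It has at least $2m$ edges. Fix a center in each star and call the other vertices leaves.

If there is only one star, let $ab$ be an edge of $H$ avoiding its center, which exists since $H$ is not a star. At least $4m-3\ge m$ leaves differ from $a$ and $b$. If there are several stars, let $ab$ be an edge of a smallest one. The other stars contain at least half of the edges of the forest, and so have at least $m$ leaves.

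In both cases we have $m$ leaves such that neither they nor their centers are in $\{a,b\}$. Let these leaves form $T$, and let $R=V(H)\setminus(T\cup\{a,b\})$. ∎

### 4.2 Reduction

**Theorem 4.3.** *Given an MCC instance $G$ with $k$ colors and a non-star demand graph $H$ with at least $4k(k-1)$ vertices, we can compute in polynomial time a graph $G'$ with $V(H)\subseteq V(G')$ and integers $L,B$ with the following property. The graph $G$ has a multi-colored clique if and only if the SLSN instance $(G',L,H)$ has a feasible set of at most $B$ edges.*

Let $m=k(k-1)$ and apply Lemma 4.2. Name the vertices of $T$ as $t_{ij}$, one for each ordered pair of distinct colors $i,j$. Set
$$L=3m,\qquad B=|R|+k+m(L-4)+L .$$
The graph $G'$ is the union of a chain, which selects edges of $G$, and a tree, which selects vertices of $G$.

**The chain.** For each pair of colors $i<j$, make a *block* with seven layers
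$$\{y\},\quad \{t_{ij}\},\quad \{x_{u,j}:u\in V_i\},\quad \{z_{uv}:uv\in E,\ u\in V_i,\ v\in V_j\},\quad \{x_{v,i}:v\in V_j\},\quad \{t_{ji}\},\quad \{y'\}.$$
Join each of $t_{ij}$ and $t_{ji}$ to all vertices in the two layers next to it, and join $z_{uv}$ to $x_{u,j}$ and $x_{v,i}$. Put the $m/2$ blocks in series, identifying the $y'$ of each block with the $y$ of the next. The first $y$ is $a$ and the last $y'$ is $b$. The chain has $L+1$ layers, and each of its edges joins consecutive layers.

**The tree.** Add the vertices of $R$, the vertices of $V$, and a new vertex $r$ adjacent to all of them. For each $v\in V_i$ and each $j\ne i$, join $v$ to $x_{v,j}$ by a new path of $L-4$ edges, called a *link*. The tree meets the chain exactly in the $x$-vertices.

```
                        R
                        |
               u ------ r ----- v
               :                :
               :  link          :  link
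               :                :
y -- t_ij -- x_u,j -- z_uv -- x_v,i -- t_ji -- y'
```
*Figure 1: One route through a block, with the part of the tree attached to it.*

We begin with the forward direction.

**Lemma 4.4.** *If $G$ has a multi-colored clique, then $G'$ has a set of $B$ edges in which every two vertices of $H$ are within distance $L$.*

*Proof.* Let the clique be $v_1,\dots,v_k$ with $v_i\in V_i$. Take

- the $|R|$ edges between $r$ and $R$,
- the $k$ edges $rv_i$,
- the $m$ links from $v_i$ to $x_{v_i,j}$, and
- the $a$–$b$ path $P$ of length $L$ that crosses each block through $x_{v_i,j}$, $z_{v_iv_j}$ and $x_{v_j,i}$.

These are $B$ edges. The vertices of $T\cup\{a,b\}$ all lie on $P$, so they are within distance $L$ of each other. Any two vertices of $R$ are at distance $2$. Finally, a vertex of $R$ reaches every $x_{v_i,j}$ in $L-2$ steps, and each vertex of $T\cup\{a,b\}$ is at most two steps along $P$ from some $x_{v_i,j}$. ∎

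For the converse, we describe the short paths in $G'$.

**Claim 4.5.** *A path of length at most $L$ from $s\in R$ to $t_{ij}$ consists of the edges $sr$ and $rv$, the link from $v$ to $x_{v,j}$, and the edge $x_{v,j}t_{ij}$, for some $v\in V_i$.*

*Proof.* The path stays in the tree until it first meets the chain, at some vertex $x_{v,h}$. This part consists of $sr$, $rv$ and a link, so at most two edges remain. No $x$-vertex has a common neighbor with $t_{ij}$, so exactly one edge remains. Thus $x_{v,h}$ is adjacent to $t_{ij}$, which means $v\in V_i$ and $h=j$. ∎

**Claim 4.6.** *An $a$–$b$ path $P$ of length at most $L$ lies in the chain and has exactly one vertex in each layer. If it contains $x_{u,j}$ and $x_{v,i}$, where $u\in V_i$ and $v\in V_j$, then $uv\in E$.*

*Proof.* Leaving the chain and returning to it takes two links, and $2(L-4)>L$ because $L\ge18$. So $P$ stays in the chain. It must visit all $L+1$ layers, and hence visits each exactly once. Its vertex in the layer between $x_{u,j}$ and $x_{v,i}$ is adjacent to both, and such a vertex exists only if $uv\in E$. ∎

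**Lemma 4.7.** *If $(G',L,H)$ has a feasible set $S$ with $|S|\le B$, then $G$ has a multi-colored clique.*

*Proof.* The pair $ab$ is a demand, and each $t_{ij}$ has a demand to a vertex of $R$. So $S$ contains the following disjoint sets of edges:

- all $|R|$ edges between $r$ and $R$, since each vertex of $R$ is in a demand and has degree one in $G'$;
- for each of the $k$ colors $i$, an edge $rv_i$ with $v_i\in V_i$, by Claim 4.5;
- a different link for each of the $m$ vertices $t_{ij}$, by Claim 4.5;
- an $a$–$b$ path $P$ of $L$ edges in the chain, by Claim 4.6.

These add up to $B$ edges, so $S$ contains nothing else. In particular, $rv_i$ is the only edge of $S$ from $r$ to $V_i$. Claim 4.5 then gives $x_{v_i,j}t_{ij}\in S$ for all $j\ne i$. This edge belongs to the chain, so it lies on $P$. Thus $P$ contains both $x_{v_i,j}$ and $x_{v_j,i}$ whenever $i\ne j$, and $v_iv_j\in E$ by Claim 4.6. ∎

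Lemmas 4.4 and 4.7 prove Theorem 4.3.

### 4.3 Proof of Theorem 2.4

By assumption, $\mathcal C$ contains non-star graphs with arbitrarily many edges, and hence with arbitrarily many vertices. Given an MCC instance with $k$ colors, enumerate $\mathcal C$ until a non-star graph $H$ with at least $4k(k-1)$ vertices appears, and apply Theorem 4.3. The time to find $H$ and the new parameter $p=|E(H)|$ are computable functions of $k$. This is an FPT reduction from MCC to unit-cost $\mathrm{SLSN}_{\mathcal C}$, so Theorem 4.1 finishes the proof. ∎

## 5 Hardness for Unit-Length Polynomial-Cost SLSN

The dichotomy is now proved. This section derives Theorem 2.5 by putting costs on the same graph $G'$.

### 5.1 Preliminaries

We start from the same gap theorem as [1]. It is the constant-gap case of [4, Corollary 24], in the form used in [1].

**Theorem 5.1** ([4])**.** *Assume randomized Gap-ETH, and let $0<\delta<1$. For no function $f$ can an algorithm running in time $f(k)\cdot\mathrm{poly}(n)$ distinguish MCC instances with a multi-colored clique from those in which every $k$ vertices span fewer than $\delta\binom k2$ edges.*

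### 5.2 Reduction

Fix $0<\gamma\le\varepsilon/4$ with $1/\gamma$ an integer. Build $(G',L,H)$ as in Section 4.2, and let $N=|E(G')|$. Assign costs as follows:

- each *terminal edge* $x_{v,j}t_{ij}$ costs $1/m$;
- each edge $rv$ with $v\in V$ costs $\gamma/k$;
- every other edge costs $\gamma/N$.

Multiplying by $mN/\gamma$ would make all costs polynomially bounded integers. If $G$ has a multi-colored clique, the solution of Lemma 4.4 costs at most $1+2\gamma$.

**Lemma 5.2.** *If a feasible set $S$ costs at most $3/2-\gamma$, then some $k$ vertices of $G$, one of each color, span at least $\frac{\gamma^5}{16}\binom k2$ edges.*

*Proof.* Let $U_i=\{v\in V_i: rv\in S\}$. These sets are nonempty by Claim 4.5, and the cost bound gives $\sum_i|U_i|\le 2k/\gamma$.

Let $P\subseteq S$ be an $a$–$b$ path of length at most $L$. By Claim 4.6 it has $m$ terminal edges, of total cost $1$. So $S$ has at most $(1/2-\gamma)m=(1-2\gamma)\binom k2$ other terminal edges. Hence in at least $2\gamma\binom k2$ blocks, all terminal edges of $S$ lie on $P$. If the block of colors $i,j$ is one of these, then Claims 4.5 and 4.6 give an edge of $G$ between $U_i$ and $U_j$.

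At most $\gamma k/2$ colors have $|U_i|>4/\gamma^2$, and these colors occur in at most $\gamma\binom k2$ pairs. So for at least $\gamma\binom k2$ pairs, $U_i$ and $U_j$ are joined by an edge and both have size at most $4/\gamma^2$. Choose one vertex from each $U_i$ uniformly and independently. Each of these pairs yields an edge with probability at least $\gamma^4/16$, and the lemma follows by linearity of expectation. ∎

### 5.3 Proof of Theorem 2.5

Choose $H\in\mathcal C$ as in Section 4.3, and run the supposed approximation algorithm on the instance above. If $G$ has a multi-colored clique, it returns a feasible set of cost at most $(3/2-\varepsilon)(1+2\gamma)\le 3/2-\gamma$. If every $k$ vertices of $G$ span fewer than $\frac{\gamma^5}{16}\binom k2$ edges, then no such set exists, by Lemma 5.2. Since $p$ depends only on $k$, this contradicts Theorem 5.1 with $\delta=\gamma^5/16$. ∎
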